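# Spectral convergence of symmetrized AMV operators: singular spaces, sub-Riemannian manifolds, and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dias and Tewodrose proved spectral convergence of the symmetrized asymptotic mean value (AMV) operators on smooth compact Riemannian manifolds. We prove norm-resolvent convergence on every compact doubling space that has almost everywhere Euclidean tangents and a compact Sobolev embedding. No curvature bound or Poincaré inequality is assumed, and all compact RCD$(K,N)$ spaces with $N<\infty$ are covered. We prove the same on every closed sub-Riemannian manifold, equiregular or not. On Riemannian manifolds with boundary we show that the resolvents converge at the exact rate $r$, and we compute the order-$r$ term of every eigenvalue.

## 1. Introduction

Let $(X,d)$ be a compact metric space with a finite Borel measure $\mu$ of full support. Write $V(x,r)=\mu(B_r(x))$, write $\operatorname{avg}$ for a mean value, and write $\|\cdot\|$ for the $L^2$ norm and the associated operator norm. The symmetrized AMV operator [MT] is $\tilde\Delta_r=-L_r$, where

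$$L_rf(x)=\frac1{2r^2}\int_{B_r(x)}\Big(\frac1{V(x,r)}+\frac1{V(y,r)}\Big)(f(x)-f(y))\,d\mu(y).$$

The operator $L_r$ is bounded and self-adjoint. Its quadratic form is the Korevaar–Schoen energy

$$E_r(f)=\frac12\int_X e_rf\,d\mu,\qquad e_rf(x)=\frac1{r^2}\operatorname*{avg}_{y\in B_r(x)}|f(y)-f(x)|^2 .$$

Let $\lambda_0(r)\le\lambda_1(r)\le\dots$ be the min-max values of $L_r$. Those below $1/(2r^2)$ are isolated eigenvalues of finite multiplicity [DT]. Put $c_n=1/(2(n+2))$ and $R_r=(1+L_r)^{-1}$.

Let $L\ge0$ be self-adjoint. We say that $L_r\to L$ *spectrally* if $R=(1+L)^{-1}$ is compact and $\|R_r-R\|\to0$ as $r\to0$. If $\lambda_k$ are the eigenvalues of $L$, the min-max principle gives

$$\big|(1+\lambda_k(r))^{-1}-(1+\lambda_k)^{-1}\big|\le\|R_r-R\|.\tag{1}$$

Spectral convergence therefore implies $\lambda_k(r)\to\lambda_k$ for every $k$. It also implies norm convergence of the spectral projections for any bounded interval whose endpoints are not eigenvalues of $L$. In particular, normalized eigenfunctions subconverge in $L^2$.

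### Previous results

The main theorem of Dias and Tewodrose [DT, Theorem 3] concerns a smooth compact connected Riemannian $m$-manifold with Laplace or Neumann eigenvalues $\mu_k$. It states that $\lambda_k(r)\to c_m\mu_k$ and that eigenfunctions subconverge in $L^2$. It gives no rate. The strongest related results I know are the following.

* **Limits for a fixed function.** On doubling spaces with a Poincaré inequality and suitable tangents, limits of energies such as $E_r(f)$ were computed by Górny [Gó], Gigli–Tyulenev [GT] and Han–Pinamonti [HP]. Such limits bound eigenvalues only from above.
* **Variational limits.** Sturm [St] treated $\Gamma$-limits of similar energies under a measure contraction hypothesis. Under doubling and a Poincaré inequality, Alonso Ruiz and Baudoin [AB] obtained Mosco limits along subsequences, comparable to the Cheeger energy.
* **Singular spaces.** Inagaki [In] proved spectral convergence of graph Laplacians on non-collapsed Ricci limit spaces. Dias [Di] proved $L^p$ convergence of non-symmetrized AMV operators, on fixed functions, for certain singular completions of manifolds.
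* **Sub-Riemannian manifolds.** In the equiregular case, Baudoin, Junné and Tewodrose [BJT] proved pointwise convergence of the non-symmetrized operators in step at most two, and distributional convergence of a volume-weighted version in every step.
* **Rates.** Lebeau and Michel [LM] obtained eigenvalue error $O(r^2)$ for ball walks on closed manifolds. For graph Laplacians see [BIK] and, with boundary, [Lu, PH]. These works give convergence and upper bounds on the error, for operators different from $L_r$.

### New results

The measure $\mu$ is *doubling* if $V(x,2r)\le C_DV(x,r)$ for all $x,r$. Call $x$ a *Euclidean point* if, for some integer $n=n(x)\ge1$,

$$\big(X,\ d/r,\ \mu/V(x,r),\ x\big)\longrightarrow\big(\mathbb R^n,\ |\cdot|,\ \mathcal L^n/\omega_n,\ 0\big)\qquad(r\to0)$$

in the pointed measured Gromov–Hausdorff sense. Here $\omega_n$ is the volume of the unit ball. Since $2^{n(x)}=\lim V(x,2r)/V(x,r)$, the function $n$ is measurable, and it is bounded if $\mu$ is doubling. Let $W^{1,2}(X)$ be the metric Sobolev space and $|Df|$ the minimal weak upper gradient.

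**Theorem A.** *Suppose that $\mu$ is doubling and that $\mu$-almost every point is Euclidean. Then $E_r$ Mosco-converges, as $r\to0$, to*

$$\mathcal E(f)=\int_X\frac{|Df|^2(x)}{2(n(x)+2)}\,d\mu(x),\qquad \mathcal E=+\infty\text{ outside }W^{1,2}(X).$$

*In particular, $\mathcal E$ is the closed quadratic form of a self-adjoint operator $L$. If the embedding $W^{1,2}(X)\subset L^2$ is compact, then $L_r\to L$ spectrally.*

The last hypothesis says exactly that $L$ has compact resolvent, so it is necessary. Doubling cannot be dropped, even on an interval (Proposition 3).

Compact manifolds with boundary satisfy the hypotheses, so Theorem A contains [DT, Theorem 3]. So do closures of bounded Lipschitz domains. A compact RCD$(K,N)$ space with $N<\infty$ is doubling and has a compact Sobolev embedding [GMS]. Unless it is a point, almost all of its points are Euclidean [MN], with constant $n$ [BS]. This gives the following.

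**Corollary.** *On every compact RCD$(K,N)$ space with $N<\infty$ and essential dimension $n\ge1$, collapsed or not, $L_r\to-c_n\Delta$ spectrally.*

Next let $M$ be a closed connected manifold with a smooth positive measure $\mu$. Let $d$ be the Carnot–Carathéodory distance of smooth bracket-generating vector fields $X_1,\dots,X_p$. Put $W=\{f\in L^2:X_1f,\dots,X_pf\in L^2\}$.

**Theorem B.** *At every $x\in M$ there is a quadratic form $Q_x$, given by (8) below, such that $\frac12e_rf(x)\to Q_x(df)$ for all smooth $f$. The energies $E_r$ Mosco-converge to the form $\mathcal E(f)=\int Q_x(df)\,d\mu$ with domain $W$, and $L_r$ converges spectrally to the operator of this form.*

The step is arbitrary, the rank may vary, and the singular set may have positive measure. In the equiregular case, $Q_x$ is half the normalized covariance of the tangent ball that appears in [BJT].

Finally we return to the setting of [DT]. Let $M$ be a smooth compact connected Riemannian manifold of dimension $m\ge2$, possibly with boundary. Let $L=-c_m\Delta$ with domain $H^2_N=\{u\in H^2(M):\partial_\nu u=0\text{ on }\partial M\}$. Define

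$$I_j(\tau)=\int_{-\tau}^1(1-s^2)^{j/2}ds,\qquad b_m=\frac1{2(m+1)(m+2)}\int_0^1\frac{\tau(1-\tau^2)^{(m+1)/2}}{I_{m-1}(\tau)}\,d\tau>0 .$$

For example, $b_3=(3\log2-2)/20$. Suppose $\mu_k=\dots=\mu_{k+\ell-1}$ has multiplicity $\ell$. Let $\beta_k\le\dots\le\beta_{k+\ell-1}$ be the eigenvalues of the form $\int_{\partial M}|\nabla u|^2$ on its eigenspace, relative to the $L^2(M)$ inner product.

**Theorem C.** *For small $r$ the following hold.*

1. *$\|R_r-R\|\le Cr$, with $C=C(M)$.*
2. *For every $k$,*
$$\lambda_k(r)=c_m\mu_k+b_m\beta_k\,r+O_k(r^2),$$
*and the spectral projection of the corresponding cluster converges in norm at rate $O_k(r)$.*
3. *If $\partial M\neq\emptyset$, then $\beta_k>0$ for infinitely many $k$, and $\|R_r-R\|\ge cr$ with $c>0$.*
4. *If $u\in H^2_N$, then $L_ru\to Lu$ in $L^2$. For every other $u\in L^2$, $\|L_ru\|\to\infty$.*

Part 4 is the optimal form of [DT, Theorem 2], which treats smooth $u$.

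## 2. Two tools

Mosco convergence means that (M1) and (M2) below hold for every sequence $r_j\to0$. We also use the compactness property (K).

* **(M1)** If $f_j\rightharpoonup f$ in $L^2$, then $\mathcal E(f)\le\liminf E_{r_j}(f_j)$.
* **(M2)** For every $f$ there are $f_j\to f$ in $L^2$ with $\limsup E_{r_j}(f_j)\le\mathcal E(f)$.
* **(K)** If $\|f_j\|^2+E_{r_j}(f_j)$ is bounded, then $(f_j)$ is precompact in $L^2$.

A Mosco limit of non-negative quadratic forms is a closed quadratic form [DM, Chapters 6 and 11]. If it is densely defined, it determines a self-adjoint operator $L$. The next lemma is standard.

**Lemma 1.** *If $\mathcal E$ is densely defined and (M1), (M2), (K) hold, then $L_r\to L$ spectrally.*

*Proof.* Let $r_j\to0$ and $g_j\rightharpoonup g$. The function $u_j=R_{r_j}g_j$ minimizes $E_{r_j}(v)+\|v\|^2-2\langle g_j,v\rangle$, and $E_{r_j}(u_j)+\|u_j\|^2\le\|g_j\|^2$. By (K), $(u_j)$ is precompact. By (M1) and (M2), every limit point minimizes $\mathcal E(v)+\|v\|^2-2\langle g,v\rangle$. Hence

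$$R_{r_j}g_j\to Rg\quad\text{in }L^2.\tag{2}$$

In particular $R_r\to R$ strongly. Given $g_j\rightharpoonup g$, choose $r_j\to0$ so fast that $\|(R_{r_j}-R)g_j\|\to0$. Then (2) gives $Rg_j\to Rg$, so $R$ is compact.

Now take any $r_j\to0$ and any unit vectors $g_j$. Along a subsequence $g_j\rightharpoonup g$, and both $R_{r_j}g_j$ and $Rg_j$ tend to $Rg$. Thus $\|R_r-R\|\to0$. ∎

From now on $\mu$ is doubling, except in Proposition 3. Since $B_r(x)\subset B_{2r}(y)$ for $y\in B_r(x)$,

$$\int_{B_r(x)}\frac{d\mu(y)}{V(y,r)}\le C_D.\tag{3}$$

We smooth functions with the kernel that Burago, Ivanov and Kurylev [BIK] used on manifolds. Fix $\varepsilon\in(0,\frac12]$ and set

$$\psi(x,y)=\Big(1-\frac{d(x,y)^2}{(1-\varepsilon)^2r^2}\Big)_+,\qquad \theta(x)=\int\psi(x,y)\,d\mu(y),\qquad k(x,y)=\frac{\psi(x,y)}{\theta(x)}.$$

Define $S_rf(x)=\int k(x,y)f(y)\,d\mu(y)$ and the Borel function $\kappa_r\ge0$ given by

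$$\kappa_r(x)^2=\frac{V(x,r)}{\varepsilon^2}\max_{d(x,x')\le\varepsilon r}\int|k(x',y)-k(x,y)|^2\,d\mu(y).$$

We always use finite Borel representatives of $L^2$ functions.

**Lemma 2.** *Let $f\in L^2$ and $h=\sqrt{e_rf}$. There is $C=C(C_D)$ such that:*

* *(a) $S_rf$ is Lipschitz, and $|S_rf-f|\le Cr\,h$.*
* *(b) If $d(x,x')\le\varepsilon r$, then $|S_rf(x')-S_rf(x)|\le C\,d(x,x')\,h(x)$.*
* *(c) If $d(x,x')\le\varepsilon r$, then $|S_rf(x')-S_rf(x)|\le\varepsilon r\,\kappa_r(x)h(x)$.*
* *(d) $\kappa_r\le C$. At a Euclidean point $x$ of dimension $n$,*
$$\limsup_{r\to0}\kappa_r(x)\le\kappa(x):=\sqrt{n+2}\,(1-\varepsilon)^{-(n+2)/2}.$$

*Proof.* Let $d(x,x')\le\varepsilon r$. Then $\psi(x',\cdot)$ vanishes outside $B_r(x)$, and $\theta(x')\ge\frac34V(x',r/4)\ge cV(x,r)$. Also $|\psi(x',y)-\psi(x,y)|\le4d(x,x')/r$, and hence $|\theta(x')-\theta(x)|\le4V(x,r)d(x,x')/r$. It follows that

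$$k(x,y)\le\frac{C\,1_{B_r(x)}(y)}{V(x,r)},\qquad |k(x',y)-k(x,y)|\le\frac{C\,d(x,x')}{r}\,\frac{1_{B_r(x)}(y)}{V(x,r)}.$$

Since $\inf_xV(x,r)>0$, the function $S_rf$ is bounded and Lipschitz. Since $k(x,\cdot)$ has integral one,

$$S_rf(x)-f(x)=\int k(x,y)(f(y)-f(x))\,d\mu(y),$$

$$S_rf(x')-S_rf(x)=\int(k(x',y)-k(x,y))(f(y)-f(x))\,d\mu(y).$$

The Cauchy–Schwarz inequality gives (a), (b) and (c). The kernel bound gives $\kappa_r\le C$.

Let $x$ be Euclidean and $r_j\to0$. We use the following standard realization of the blow-up [GMS]. The spaces $(X,d/r_j)$ and $\mathbb R^n$ embed isometrically in one proper metric space, in such a way that:

* the base points converge to $0$, and the spaces converge to $\mathbb R^n$ locally in the Hausdorff sense;
* $\mu/V(x,r_j)\to\mathcal L^n/\omega_n$ against compactly supported continuous functions.

Let $x_j'$ attain the maximum defining $\kappa_{r_j}(x)$. Along a subsequence, $x_j'\to\xi\in\mathbb R^n$ with $|\xi|\le\varepsilon$. Let $\eta$ be the probability density on $\mathbb R^n$ proportional to $(1-|z|^2/(1-\varepsilon)^2)_+$. The functions $\psi(x'_j,\cdot)$ and $\psi(x,\cdot)$, defined by the same formula on the ambient space, converge uniformly. Therefore

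$$\varepsilon^2\kappa_{r_j}(x)^2\to\omega_n\int|\eta(z-\xi)-\eta(z)|^2dz\le\varepsilon^2\omega_n\int|\partial_1\eta|^2dz.$$

The density $\eta$ is the dilate by $1-\varepsilon$ of $\eta_0=\frac{n+2}{2\omega_n}(1-|z|^2)_+$, and

$$\omega_n\int|\partial_1\eta_0|^2=(n+2)^2\operatorname*{avg}_{|z|<1}z_1^2=n+2 .$$

The dilation multiplies this by $(1-\varepsilon)^{-n-2}$, which proves (d). ∎

## 3. Proof of Theorem A

We use two facts from [AGS].

First, for $f\in W^{1,2}(X)$ there are Lipschitz functions $f_i$ with $f_i\to f$ and $\operatorname{lip}_af_i\to|Df|$ in $L^2$. Here $\operatorname{lip}_af(x)=\lim_{s\to0}\operatorname{Lip}(f|_{B_s(x)})$.

Second, a *test plan* is a probability measure $\pi$ on absolutely continuous curves $\gamma:[0,1]\to X$ such that $\iint|\dot\gamma_t|^2dt\,d\pi<\infty$ and the law of each $\gamma_t$ is at most $C_\pi\mu$. Suppose that $f,G\in L^2$ and that for every test plan

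$$\int|f(\gamma_1)-f(\gamma_0)|\,d\pi\le\iint G(\gamma_t)|\dot\gamma_t|\,dt\,d\pi.\tag{4}$$

Then $f\in W^{1,2}(X)$ and $|Df|\le |G|$ almost everywhere.

### The lower bound (M1)

Lemma 2(c) has the sharp constant, but it controls increments only at the scale $\varepsilon r$. We pass from that scale to a true gradient along curves, in the spirit of [ACD].

Let $f_j\rightharpoonup f$. We may assume that $E_{r_j}(f_j)$ converges to a finite limit and that $h_j=\sqrt{e_{r_j}f_j}\rightharpoonup h$ in $L^2$. Fix $\varepsilon$ and put

$$F_j=S_{r_j}f_j,\qquad\delta_j=\varepsilon r_j,\qquad G_j=\max(\kappa_{r_j},\kappa)\,h_j .$$

By Lemma 2(a), $F_j\rightharpoonup f$. By Lemma 2(d), $\max(\kappa_{r_j},\kappa)\to\kappa$ boundedly and almost everywhere. Hence $G_j\rightharpoonup\kappa h$.

Let $\gamma$ be an absolutely continuous curve of length $\ell$. Let $\sigma$ be its arclength parametrization, extended as a constant beyond $\ell$, and put $\phi=F_j\circ\sigma$. Then

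$$\phi(\ell)-\phi(0)=\int_0^\ell\frac{\phi(s+\delta_j)-\phi(s)}{\delta_j}\,ds+\frac1{\delta_j}\int_0^{\delta_j}(\phi(s)-\phi(0))\,ds .$$

By Lemma 2(c), the first integrand is at most $G_j(\sigma_s)$ in absolute value. By Lemma 2(b), $|\phi'(s)|\le Ch_j(\sigma_s)$ for almost every $s<\ell$. Writing $\ell_t$ for the length of $\gamma|_{[0,t]}$, we obtain

$$|F_j(\gamma_1)-F_j(\gamma_0)|\le\int_0^1G_j(\gamma_t)|\dot\gamma_t|\,dt+C\int_0^1h_j(\gamma_t)|\dot\gamma_t|\,1_{\{\ell_t\le\delta_j\}}\,dt.\tag{5}$$

Integrate (5) against a test plan. The last term contributes at most

$$C\sqrt{C_\pi}\,\|h_j\|\Big(\iint|\dot\gamma_t|^2\,1_{\{\ell_t\le\delta_j\}}\,dt\,d\pi\Big)^{1/2}.$$

This tends to zero by dominated convergence, because $|\dot\gamma_t|=0$ for almost every $t$ with $\ell_t=0$.

The left side of (4) is a continuous seminorm on $L^2$, hence weakly lower semicontinuous. The right side is a continuous linear functional of $G$. So (4) holds in the limit with $G=\kappa h$. Thus $f\in W^{1,2}(X)$ and $|Df|\le\kappa h$.

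The function $h$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives $|Df|^2\le(n+2)h^2$ almost everywhere, and therefore

$$\mathcal E(f)\le\tfrac12\|h\|^2\le\liminf\tfrac12\|h_j\|^2=\lim E_{r_j}(f_j).$$

### The upper bound (M2)

By Lipschitz approximation and a diagonal argument, it suffices to prove that every Lipschitz $f$ satisfies

$$\limsup_{r\to0}\int e_rf\,d\mu\le\int\frac{(\operatorname{lip}_af)^2}{n+2}\,d\mu.\tag{6}$$

We do not know that blow-ups of $f$ are linear. To avoid needing this, we average at a larger scale. Fix $\Lambda>1$ and set

$$a_r(x)=\int_{B_{\Lambda r}(x)}\frac{e_rf(y)}{V(y,\Lambda r)}\,d\mu(y).$$

By Fubini's theorem $\int a_r\,d\mu=\int e_rf\,d\mu$. By (3), $a_r\le C_D\operatorname{Lip}(f)^2$.

Let $x$ be Euclidean and $r_j\to0$, and realize the blow-up as in Lemma 2. Extend the functions $(f-f(x))/r_j$ to the ambient space with the same Lipschitz constant. A subsequence converges locally uniformly, and the restriction $u$ of the limit to $\mathbb R^n$ is $\operatorname{lip}_af(x)$-Lipschitz.

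Euclidean spheres are null sets, so measures of balls with converging centres converge, and so do integrals of these functions over such balls. Consequently

$$a_{r_j}(x)\to\operatorname*{avg}_{|z|<\Lambda}\ \operatorname*{avg}_{|\xi|<1}|u(z+\xi)-u(z)|^2 .$$

For almost every $(z,\xi)$ we have $|u(z+\xi)-u(z)|^2\le\int_0^1|\nabla u(z+s\xi)\cdot\xi|^2ds$. So the limit is at most

$$\frac1{\omega_n\Lambda^n}\int_{|z|<\Lambda+1}\operatorname*{avg}_{|\xi|<1}|\nabla u(z)\cdot\xi|^2\,dz\le\Big(1+\frac1\Lambda\Big)^n\frac{\operatorname{lip}_af(x)^2}{n+2}.$$

This bounds $\limsup_{r\to0}a_r(x)$. The reverse Fatou lemma, followed by $\Lambda\to\infty$, gives (6).

### Compactness (K)

Take $\varepsilon=\frac12$. Lemma 2(a) and (b) give

$$\|S_rf-f\|^2\le Cr^2E_r(f),\qquad\big\||DS_rf|\big\|^2\le CE_r(f).\tag{7}$$

A sequence as in (K) is thus within $O(r_j)$, in $L^2$, of a bounded sequence in $W^{1,2}(X)$. If the embedding is compact, (K) follows, and Lemma 1 completes the proof. ∎

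### Doubling cannot be dropped

**Proposition 3.** *There is a measure $w\,dx$ of full support on $[0,1]$ such that almost every point is Euclidean, $W^{1,2}\subset L^2$ is compact and $\lambda_1>0$, but $\liminf_{r\to0}\lambda_1(r)=0$.*

*Proof.* Let $r_j=10^{-j}$ for $j\ge1$. Put $w=r_j^{3/2}$ on $(r_j,3r_j)$ and $w=1$ elsewhere. All but countably many points are Euclidean. Sobolev functions are locally absolutely continuous on $(0,1]$, with $|Df|=|f'|$. Since $w(x)\ge(x/3)^{3/2}$,

$$|f(x)-f(1)|^2\le Cx^{-1/2}\int|f'|^2d\mu .$$

The Arzelà–Ascoli theorem and dominated convergence give compactness of the embedding. Only constants have zero energy, so $\lambda_1>0$.

Take $r=r_j$, $\delta=r^{3/2}$ and $f=1_{[0,2r]}$, with mean $\bar f$. Since $w=1$ on $(r/2,r)$, we have $\|f-\bar f\|^2\ge cr$.

Only points $x=2r+s$ with $|s|<r$ contribute to $E_r(f)$. For such $x$, the part of $B_r(x)$ where $f\ne f(x)$ has measure at most $\delta r$, while $V(x,r)\ge\delta r+|s|/2$. Hence

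$$E_r(f)\le\frac1{2r^2}\int_{-r}^r\frac{\delta^2r}{\delta r+|s|/2}\,ds\le Cr^2\log\frac1r .$$

Testing on the span of $1$ and $f$ gives $\lambda_1(r_j)\le Cr_j\log(1/r_j)\to0$. ∎

## 4. Proof of Theorem B

List the iterated brackets of the $X_i$, up to a length at which they span every tangent space, as $Y_1,\dots,Y_q$. Let $w_i$ be the length of $Y_i$, with $Y_i=X_i$ for $i\le p$. For $z\in\mathbb R^q$ define, using time-one flows,

$$\Phi_r(x,z)=\exp\Big(\sum_ir^{w_i}z_iY_i\Big)(x),\qquad D_rf(x,z)=\frac{f(\Phi_r(x,z))-f(x)}r,\qquad X_z=\sum_{i\le p}z_iX_i .$$

Call $I\subset\{1,\dots,q\}$ *adapted at $x$* if, for each $k$, the vectors $Y_i(x)$ with $i\in I$ and $w_i\le k$ form a basis of $\operatorname{span}\{Y_i(x):w_i\le k\}$. Partition $M$ into finitely many Borel sets $M_I$ such that $I$ is adapted at each point of $M_I$. Let $\mathbb R^I\subset\mathbb R^q$ be the coordinate subspace.

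We use the following classical facts. None requires equiregularity.

* **(F1)** [NSW] The measure $\mu$ is doubling. For each bounded set of $z$ there is $A$ such that $d(x,\Phi_r(x,z))\le Ar$ for all $x$ and all small $r$.
* **(F2)** [Be; Je, Chapter 2] For $x\in M_I$, the map $\mathbb R^I\ni z\mapsto\Phi_1(x,z)$ defines privileged coordinates at $x$. Consequently $B_r(x)\subset\Phi_r(x,K_x)$ for small $r$, with $K_x\subset\mathbb R^I$ bounded. Moreover $r^{-1}d(x,\Phi_r(x,z))\to\hat d_x(0,z)$, where $\hat d_x$ is the distance of the nilpotent approximation. This distance is homogeneous under the dilations $z_i\mapsto s^{w_i}z_i$.
* **(F3)** Smooth functions are dense in $W$ [Fr], and $W\subset L^2$ is compact by Hörmander's subelliptic estimate [Hö].

**The pointwise limit and (M2).** For $x\in M_I$ let $\hat B_x=\{z\in\mathbb R^I:\hat d_x(0,z)<1\}$, and set

$$Q_x(df)=\frac12\operatorname*{avg}_{z\in\hat B_x}|X_zf(x)|^2 .\tag{8}$$

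Let $J_r(x,z)$ be the Jacobian, relative to $\mu$, of $\Phi_r(x,\cdot)$ on $\mathbb R^I$. Put

$$\rho_r(x,z)=\frac{J_r(x,z)}{V(x,r)}\,1_{\{d(x,\Phi_r(x,z))<r\}} .$$

We have $J_r(x,z)/J_r(x,0)\to1$ locally uniformly in $z$. The sphere $\{\hat d_x(0,\cdot)=1\}$ is null, by homogeneity. So (F2) gives $V(x,r)/J_r(x,0)\to|\hat B_x|$ and

$$\rho_r(x,z)\to\rho(x,z):=1_{\hat B_x}(z)/|\hat B_x|\quad\text{for almost every }z.\tag{9}$$

For smooth $f$, $D_rf\to X_zf$ locally uniformly. For small $r$, depending on $x$,

$$\tfrac12e_rf(x)=\tfrac12\int_{K_x}\rho_r|D_rf|^2dz,$$

and this tends to $Q_x(df)$. Since $e_rf(x)\le\sup_{B_r(x)}\sum_i(X_if)^2$, we get $E_r(f)\to\mathcal E(f)$ and $Q_x(df)\le\frac12\sum_i(X_if(x))^2$.

By (F3), the last inequality extends almost everywhere to $f\in W$. So $\mathcal E$ is continuous on $W$, and (M2) follows by a diagonal argument.

**A bound on difference quotients.** Let $d(x,y)<3r/2$. The ball of radius $r/4$ about a midpoint of $x$ and $y$ lies in $B_r(x)\cap B_r(y)$, and its measure is comparable to that of both balls. Averaging the triangle inequality over it gives

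$$|f(x)-f(y)|^2\le Cr^2\big(e_rf(x)+e_rf(y)\big).\tag{10}$$

Together with (3), this yields $E_{3r/2}\le CE_r$.

In (F1) we may take $A$ to be a power of $3/2$. Apply (10) at scale $Ar$ with $y=\Phi_r(x,z)$. The diffeomorphisms $\Phi_r(\cdot,z)$ tend smoothly to the identity. Hence, uniformly for bounded $z$ and small $r$,

$$\|D_rf(\cdot,z)\|^2\le CE_{Ar}(f)\le C'E_r(f).\tag{11}$$

**Proof of (M1).** Let $f_j\rightharpoonup f$ with $E_{r_j}(f_j)$ bounded. The map $\Phi_r$ is smooth in $r$, with $\partial_r\Phi_r|_{r=0}=X_z$. So for smooth $\varphi$ a change of variables gives

$$\int D_{r_j}f_j(\cdot,z)\,\varphi\,d\mu\to-\int f\operatorname{div}_\mu(\varphi X_z)\,d\mu .$$

By (11), $f\in W$ and $D_{r_j}f_j(\cdot,z)\rightharpoonup X_zf$ in $L^2(M)$ for each $z$. By (11) and dominated convergence, the convergence also holds weakly in $L^2(M\times K)$ for each closed ball $K\subset\mathbb R^I$.

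Let $Z\subset M_I$ be compact and let $T>0$. For small $r$, the map $\Phi_r(x,\cdot)$ is injective on $K$ for all $x\in Z$. Hence, for large $j$,

$$\int_{M_I}e_{r_j}f_j\,d\mu\ge\int_Z\int_K\min(\rho_{r_j},T)\,|D_{r_j}f_j|^2\,dz\,d\mu .$$

By (9), $\min(\rho_{r_j},T)^{1/2}D_{r_j}f_j\rightharpoonup\min(\rho,T)^{1/2}X_zf$ in $L^2(Z\times K)$. Apply weak lower semicontinuity of the norm. Then let $T\to\infty$, let $K$ exhaust $\mathbb R^I$, and let $Z$ exhaust $M_I$ up to a null set. We get

$$\liminf_j\frac12\int_{M_I}e_{r_j}f_j\,d\mu\ge\int_{M_I}Q_x(df)\,d\mu .$$

Summing over $I$ proves (M1).

**Proof of (K).** Take $\varepsilon=\frac12$. Since $d(x,\exp(sX_i)x)\le|s|$, Lemma 2(b) bounds the difference quotients of $S_rf$ along $X_i$ by $C\sqrt{e_rf}$. Thus $\|X_iS_rf\|^2\le CE_r(f)$. Lemma 2(a) and (F3) give (K), and Lemma 1 completes the proof. ∎

## 5. Proof of Theorem C

Embed $M$ as a smooth domain in a closed Riemannian manifold $\hat M$, and let $\exp$ be the exponential map of $\hat M$. Balls $B_r(x)$ remain those of the intrinsic distance of $M$. Let $t$ be the signed distance to $\partial M$, positive in $M$, with $t\equiv\infty$ if $\partial M=\emptyset$. Near $\partial M$ put $\nu=\nabla t$.

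Let $\Omega=\{x\in M:t(x)<2r\}$. Integration along normal geodesics gives

$$\|w\|_{L^2(\Omega)}\le Cr^{1/2}\|w\|_{H^1},\qquad\text{and}\qquad\|w\|_{L^2(\Omega)}\le Cr\|w\|_{H^1}\ \text{ if }w|_{\partial M}=0.\tag{12}$$

Here $\mathcal E(u)=c_m\int|\nabla u|^2$.

### 5.1. The shape of small balls

Let $P_{r,x}$ be the law of $z=r^{-1}\exp_x^{-1}y\in T_xM$ when $y$ is uniformly distributed in $B_r(x)$. Near $\partial M$ put

$$\tau=t(x)/r,\qquad z_\nu=\langle z,\nu\rangle,\qquad U_\tau=\{|z|<1,\ z_\nu\ge-\tau\},\qquad v(\tau)=|U_\tau| .$$

On $[0,\infty)$ the function $v$ is Lipschitz and at least $\omega_m/2$.

**Lemma 4.** *If $t(x)\ge r$, then $V(x,r)=\omega_mr^m(1+O(r^2))$, and $P_{r,x}$ is within $O(r^2)$, in total variation, of the uniform law on the unit ball.*

*If $t(x)<3r$, then $V(x,r)=r^m(v(\tau)+O(r))$, and $P_{r,x}$ is within $O(r)$ of the uniform law on $U_\tau$.*

*In both cases $P_{r,x}$ has uniformly bounded density.*

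*Proof.* The Jacobian of $\exp_x$ at $rz$ is $1+O(r^2)$. So it suffices to describe the set $U=r^{-1}\exp_x^{-1}B_r(x)$, which lies in the unit ball. If $t(x)\ge r$, it is the whole unit ball.

Suppose $t(x)<r$. For $|z|<1$ and $0\le s\le1$,

$$|t(\exp_xsrz)-r(\tau+sz_\nu)|\le C_0r^2.\tag{13}$$

Hence $z\in U$ implies $z_\nu\ge-\tau-C_0r$.

Conversely, let $z_\nu\ge-\tau+C_0r$ and $|z|<1-r$. By (13), the geodesic $s\mapsto\exp_xsrz$ ends in $M$ and stays in $\{t\ge-C_0r^2\}$. In Fermi coordinates the metric is $dt^2+g_t$. Replacing $t$ by $\max(t,0)$ moves the geodesic into $M$, fixes its endpoints, and multiplies its length by at most $1+Cr^2$. The new length is less than $r$, so $z\in U$.

Thus $|U\triangle U_\tau|=O(r)$, and the lemma follows. ∎

### 5.2. Consistency estimates

**Lemma 5.**

* *(a) For $u\in H^2_N$, $\|L_ru\|\le C\|u\|_{H^2}$.*
* *(b) For $u,w\in H^2$, $|E_r(u,w)-\mathcal E(u,w)|\le Cr\|u\|_{H^2}\|w\|_{H^2}$.*
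* *(c) For smooth $u\in H^2_N$, $|L_ru-Lu|\le C_u(r+1_\Omega)$ pointwise.*
* *(d) For smooth $u\in H^2_N$, $E_r(u)=\mathcal E(u)+b_mr\int_{\partial M}|\nabla u|^2+O_u(r^2)$.*

*Proof.* Extend $u$ to $\hat M$ with comparable $H^2$ norm, and smoothly if $u$ is smooth. With $y=\exp_xrz$, define $T$ by

$$u(y)-u(x)=r\langle\nabla u(x),z\rangle+r^2T(x,z).$$

For smooth $u$, Taylor's formula gives $T=\frac12\nabla^2u(z,z)+O_u(r)$ and $|T|\le\int_0^1|\nabla^2u|(\exp_xsrz)\,ds$. The geodesic flow of $\hat M$ preserves $dz\,dx$, and $P_{r,x}$ has bounded density. Therefore

$$\int_M\int|T|^2\,dP_{r,x}\,dx\le C\|u\|_{H^2}^2.\tag{14}$$

By density, (14) holds for all $u\in H^2$.

Put $a=\frac12(1+V(x,r)/V(y,r))$, which is bounded. Then

$$-L_ru(x)=\langle\nabla u(x),\mathbf b(x)\rangle+\int aT\,dP_{r,x},\qquad\mathbf b(x)=\frac1r\int a\,z\,dP_{r,x}.\tag{15}$$

Outside $\Omega$, Lemma 4 gives $a=1+O(r^2)$, and hence $\mathbf b=O(r)$. In $\Omega$, Lemma 4 and the expansion (13), which is valid there too, give

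$$a=\frac12\Big(1+\frac{v(\tau)}{v((\tau+z_\nu)_+)}\Big)+O(r).$$

The main term depends on $z$ only through $z_\nu$, and $U_\tau$ is symmetric in the tangential directions. So in $\Omega$ the tangential part of $\mathbf b$ is $O(1)$ and the normal part is $O(1/r)$. Thus

$$|\langle\nabla u,\mathbf b\rangle|\le C|\nabla u|+Cr^{-1}|\partial_\nu u|\,1_\Omega .$$

For $u\in H^2_N$, the function $\partial_\nu u$ is $H^1$ in a collar and has zero trace. So (12), (14) and (15) give (a).

If $u$ is also smooth, then $\partial_\nu u=O_u(r)$ in $\Omega$, so $L_ru$ is bounded there. Outside $\Omega$,

$$\int aT\,dP_{r,x}=\frac12\operatorname*{avg}_{|z|<1}\nabla^2u(z,z)+O_u(r)=c_m\Delta u+O_u(r).$$

This proves (c).

Next,

$$E_r(u)=\frac12\int_M\int\big(\langle\nabla u,z\rangle+rT\big)^2dP_{r,x}\,dx.\tag{16}$$

By (14), the terms containing $T$ contribute $O(r)\|u\|_{H^2}^2$. Where $t\ge r$, we have $\frac12\int\langle\nabla u,z\rangle^2dP_{r,x}=(c_m+O(r^2))|\nabla u|^2$. By (12), $\int_\Omega|\nabla u|^2\le Cr\|u\|_{H^2}^2$. This proves (b) for $w=u$, and polarization gives the general case.

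For (d), first let $t(x)\ge r$. The cubic term $\langle\nabla u,z\rangle\nabla^2u(z,z)$ is odd in $z$. So the integrand over $M$ in (16), including the factor $\frac12$, is $c_m|\nabla u|^2+O_u(r^2)$.

Where $t(x)<r$, the gradient is tangential up to $O_u(r)$. The same integrand is then

$$\tfrac12|\nabla u|^2\operatorname*{avg}_{U_\tau}z_1^2+O_u(r),$$

where $z_1$ is a tangential coordinate. Differentiating $s(1-s^2)^{(m+1)/2}$ shows that

$$(m+2)I_{m+1}(\tau)-(m+1)I_{m-1}(\tau)=\tau(1-\tau^2)^{(m+1)/2}.$$

Slicing $U_\tau$ at constant $z_\nu$ therefore gives

$$\frac12\operatorname*{avg}_{U_\tau}z_1^2=\frac{I_{m+1}(\tau)}{2(m+1)I_{m-1}(\tau)}=c_m+\frac{\tau(1-\tau^2)^{(m+1)/2}}{2(m+1)(m+2)I_{m-1}(\tau)} .$$

On $\{t<r\}$ the volume element is $(1+O(r))\,r\,d\tau\,d\mathrm{vol}_{\partial M}$, and $|\nabla u|^2$ differs from its boundary value by $O_u(r)$. Integration proves (d). ∎

### 5.3. The resolvent estimate

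The $L^2$ norm of $(L_r-L)u$ is too large to give the sharp rate. We measure it in the dual energy norm instead, as in duality arguments for $L^2$ error estimates in homogenization.

Put $\|f\|_r^2=\|f\|^2+E_r(f)$. For $u\in H^2_N$ put $\zeta=(L_r-L)u$ and $g=(1+L)u$. Then $R_rg=u-R_r\zeta$, and hence

$$\langle(R_r-R)g,g\rangle=-\langle\zeta,R_rg\rangle=-\big(E_r(u)-\mathcal E(u)\big)+\langle\zeta,R_r\zeta\rangle.\tag{17}$$

Moreover $\langle\zeta,R_r\zeta\rangle=\sup_{f\ne0}\langle\zeta,f\rangle^2/\|f\|_r^2$.

**Lemma 6.** *We have $\langle\zeta,R_r\zeta\rangle\le Cr\|u\|_{H^2}^2$. If $u$ is smooth, then $\langle\zeta,R_r\zeta\rangle\le C_ur^2$.*

*Proof.* Let $\|f\|_r=1$ and $w=S_rf$, with $\varepsilon=\frac12$. By (7), $\|w\|_{H^1}\le C$ and $\|f-w\|\le Cr$.

Let $w'=1_{[0,1/r]}(L)w$. The spectral theorem and elliptic regularity give $\|w-w'\|\le Cr^{1/2}$ and $\|w'\|_{H^2}\le Cr^{-1/2}$. By Lemma 5(a) and (b),

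$$|\langle\zeta,f\rangle|\le\|\zeta\|\,\|f-w'\|+|E_r(u,w')-\mathcal E(u,w')|\le Cr^{1/2}\|u\|_{H^2}.$$

This is the first claim.

By (12), $\|f\|_{L^2(\Omega)}\le\|f-w\|+\|w\|_{L^2(\Omega)}\le Cr^{1/2}$. For smooth $u$, Lemma 5(c) now gives

$$|\langle\zeta,f\rangle|\le C_u\big(r+\operatorname{vol}(\Omega)^{1/2}\|f\|_{L^2(\Omega)}\big)\le C_u'r .$$

This is the second claim. ∎

**Proof of part 1.** Let $g\in L^2$ and $u=Rg$, so that $\|u\|_{H^2}\le C\|g\|$. By (17), Lemma 5(b) and Lemma 6, $|\langle(R_r-R)g,g\rangle|\le Cr\|g\|^2$. Since $R_r-R$ is self-adjoint, $\|R_r-R\|\le Cr$.

**Proof of part 2.** Let $\sigma=(1+c_m\mu_k)^{-1}$, and let $\Pi$ be the projection onto the corresponding eigenspace of $R$. This eigenspace is finite-dimensional and consists of smooth functions. For a unit vector $u$ in it, $g=u/\sigma$. By (17), Lemma 5(d) and Lemma 6,

$$\langle(R_r-\sigma)u,u\rangle=-\sigma^2b_mr\int_{\partial M}|\nabla u|^2+O(r^2),\tag{18}$$

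uniformly in $u$.

Let $\Pi_r$ be the Riesz projection of $R_r$ for a small fixed circle around $\sigma$. Part 1 and the resolvent identity give $\|\Pi_r-\Pi\|=O(r)$. So $\Pi_r$ maps $\operatorname{ran}\Pi$ isomorphically onto $\operatorname{ran}\Pi_r$, and $\|(1-\Pi_r)u\|=O(r)$. Since $\Pi_r$ is orthogonal and commutes with $R_r$,

$$\|\Pi_ru\|^2=1+O(r^2),\qquad\langle(R_r-\sigma)\Pi_ru,\Pi_ru\rangle=\langle(R_r-\sigma)u,u\rangle+O(r^2).$$

By (1), the eigenvalues of $R_r$ on $\operatorname{ran}\Pi_r$ are the numbers $(1+\lambda_i(r))^{-1}$ with $\mu_i=\mu_k$. The finite-dimensional min-max principle and (18) give

$$(1+\lambda_i(r))^{-1}=\sigma-\sigma^2b_m\beta_ir+O(r^2).$$

Taking reciprocals proves the expansion.

**Proof of part 3.** Suppose only finitely many $\beta_k$ are positive. Then all but finitely many eigenspaces consist of functions that are locally constant on $\partial M$. So the traces of all eigenfunctions lie in one finite-dimensional space. Eigenfunctions span a dense subspace of $H^1(M)$, so the trace operator has finite rank. This is false, because $\dim\partial M\ge1$.

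Now choose $k$ with $\beta_k>0$. Part 2 and (1) give $\|R_r-R\|\ge cr$.

**Proof of part 4.** By Lemma 5(c), $L_ru\to Lu$ for finite sums of eigenfunctions. These are dense in $H^2_N$, and Lemma 5(a) extends the convergence to all of $H^2_N$.

Conversely, suppose $\|L_{r_j}u\|$ is bounded for some sequence $r_j\to0$. Along a subsequence, $g_j=(1+L_{r_j})u\rightharpoonup g$. By (2), $u=R_{r_j}g_j\to Rg$, so $u\in H^2_N$. ∎
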